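\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=16cm,textheight=22cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\twr}{\operatorname{twr}}

\begin{document}
\title{Explicit exponents in the Erd\H{o}s--Hajnal hypergraph Ramsey problem for $r_k(k+2,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $r_k(s,n)$ be the least $N$ for which every $k$-graph on $N$ vertices has a clique of size $s$ or an independent set of size $n$. Du, Hu, Liu and Wang recently proved that $r_4(6,n)\ge 2^{2^{cn}}$ for some $c>0$, and deduced that $r_k(k+2,n)\ge\twr_{k-1}(c(k)n)$, where $c(k)$ decays factorially. We prove that $r_4(6,n)\ge 2^{2^{(1/4-o(1))n}}$ and that $r_k(k+2,n)\ge\twr_{k-1}((1/8-o(1))n)$ for every $k\ge5$. We also show that $1/4$ is the best constant that can be obtained by stepping up from a random labelling of pairs, and that no such construction retains a linear exponent if an edge is removed from the forbidden $K_6^{(4)}$.
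\end{abstract}

\section{Introduction}
A $k$-graph $H$ consists of a vertex set and a family of $k$-subsets of it, called edges. We write $K_s^{(k)}$ for the complete $k$-graph on $s$ vertices and $\alpha(H)$ for the independence number of $H$. The Ramsey number $r_k(s,n)$ \cite{R} is the least $N$ such that every $K_s^{(k)}$-free $k$-graph on $N$ vertices has $\alpha(H)\ge n$. Put $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$. Logarithms are to base $2$.

For fixed $s\ge4$, Conlon, Fox and Sudakov \cite{CFS1} showed that $2^{\Omega(n\log n)}\le r_3(s,n)\le2^{O(n^{s-2}\log n)}$. Together with the recursion of Erd\H{o}s and Rado \cite{ER}, their upper bound gives $r_k(s,n)\le\twr_{k-1}(O(n^{s-k+1}\log n))$ for fixed $s>k\ge4$. The central problem on the lower bound is the following.

\begin{conjecture}[Erd\H{o}s and Hajnal \cite{EH}]\label{conj}
If $s>k\ge4$ are fixed, then $r_k(s,n)\ge\twr_{k-1}(\Omega(n))$.
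\end{conjecture}

The range $s\ge k+3$ was settled by Mubayi and Suk \cite{MS1} and, independently, by Conlon, Fox and Sudakov. For $s=k+1$, the tower height was found by Du, Hu, Liu and Wang \cite{DHLW5}, and $r_4(5,n)\ge2^{2^{\Omega(n^{1/5})}}$ was then proved by Fan, Li, Lin and Ning \cite{FLLN} and by the authors of \cite{DHLW5}. For $s=k+2$, the top exponent was raised from $n^{1/5}$ \cite{MS2} to $n^{1/2}$ \cite{DHLW2}, and finally Du, Hu, Liu and Wang \cite{DHLW} proved that $r_4(6,n)\ge2^{2^{cn}}$ for an unspecified $c>0$. Their construction cannot give $c\ge0.18$, however the two colors in its random coloring are biased (Remark~\ref{old}).

Our first result is a stronger, explicit bound.

\begin{theorem}\label{main}
For all $n\ge30$, we have $r_4(6,n)>2^{2^{n/4}/n}$.
\end{theorem}

In \cite{DHLW}, higher uniformities are reached with a lemma of Mubayi and Suk \cite{MS2} which multiplies $n$ by $2k$ at the step to uniformity $k$. The resulting constant in the top exponent has order $1/(2^kk!)$. We replace all these losses by a single factor of $2$.

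\begin{theorem}\label{higher}
For all $k\ge5$ and $n\ge4k^2$,
\[
r_k(k+2,n)>\twr_{k-1}\Bigl(\frac{n-k^2}{8}-\log n\Bigr)\ge\twr_{k-1}(n/40).
\]
\end{theorem}

Thus the case $s=k+2$ of Conjecture~\ref{conj} holds with a constant independent of $k$. Stepping-up lemmas with additive losses appear in \cite{CFS2} and, more recently, in \cite{L}. We need one in which the forbidden clique gains only one vertex at each step, and we prove it in Section~\ref{sec-high}.

One would like to go further, either by making the exponent in Theorem~\ref{main} superlinear or by replacing $6$ with $5$, which would prove all of Conjecture~\ref{conj}. We do neither, and both problems remain open. We show instead that neither can be done by a \emph{random label construction}. In such a construction the pairs of binary digit positions receive independent random labels, and a $4$-set of integers is accepted according to the labels and the order of the positions at which its consecutive members first differ. The precise definition, which allows the number of labels to grow, is in Section~\ref{sec-limit}. The class contains our construction and those of \cite{DHLW,FLLN}. Write $K_6^-$ for $K_6^{(4)}$ with one edge removed.

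\begin{theorem}\label{limit}
Let $H$ be a random label construction on $N$ vertices, and let $d=\log\log N$. With probability $1-o(1)$, both of the following hold.
\begin{enumerate}
\item[(a)] Either $H$ contains $K_6^{(4)}$, or $\alpha(H)\ge(4-o(1))d$.
\item[(b)] Either $H$ contains $K_6^-$, or $\alpha(H)\ge d^{4/3}/20$.
\end{enumerate}
\end{theorem}

Within this class, therefore, Theorem~\ref{main} is optimal both in the constant $1/4$ and in the forbidden hypergraph.

\section{Properties of the stepping-up technique}
Let $U=\{0,\ldots,D-1\}$ and $V=\{0,\ldots,2^D-1\}$. We call the elements of $U$ \emph{levels}. For distinct $u,v\in V$, let $\delta(u,v)\in U$ be the highest binary digit in which they differ. For $S=\{v_1<\cdots<v_r\}\subseteq V$, put $\delta_i=\delta(v_i,v_{i+1})$. We state the standard properties of $\delta$ (see \cite{GRS}) in terms of binary trees.

If $|S|\ge2$, let $\lambda(S)$ be the highest digit that is not constant on $S$. It divides $S$ into two nonempty \emph{parts} $S^-<S^+$, and $\delta(u,v)=\lambda(S)$ for all $u\in S^-$ and $v\in S^+$. The \emph{nodes} of $S$ are $S$ itself and all sets of size at least $2$ obtained from it by repeatedly passing to a part. There are $|S|-1$ nodes, and the \emph{level} of a node $A$ is $\lambda(A)$. They form an ordered binary tree with leaf set $S$, the \emph{shape} of $S$. A node $A$ is an \emph{$L$-ancestor} of a node $B$ if $B\subseteq A^+$, and an \emph{$R$-ancestor} if $B\subseteq A^-$. In either case $\lambda(A)>\lambda(B)$.

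A node is \emph{branching} if both its parts have size at least $2$. A set with no branching node is a \emph{caterpillar}. Its nodes form a chain, and we record its shape by a word in $L,R$, whose $i$th letter says which kind of ancestor the $i$th largest node is. A word of length $j$ describes $j+2$ vertices, and each subsequence of the word is the shape of a subset. We write $2$ for the shape of a pair and $[X,Y]$ for the shape whose parts have shapes $X$ and $Y$. The shape $P=[2,2]$ is a \emph{peak}. Adding a single vertex as a new left or right part to a peak gives the shape $LP$ or $RP$, respectively.
\medskip

\textbf{Property I.} The $4$-subsets of $S$ arise in exactly the following two ways.
\begin{itemize}
\item If $A$ is an $X$-ancestor of $B$ and $B$ is a $Y$-ancestor of $C$, then $S$ contains a caterpillar $XY$ with levels $\lambda(A)>\lambda(B)>\lambda(C)$.
\item If $B\subseteq A^-$ and $C\subseteq A^+$ are nodes, then $S$ contains a peak with $(\delta_1,\delta_2,\delta_3)=(\lambda(B),\lambda(A),\lambda(C))$.
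\end{itemize}
The caterpillars $LL$, $RR$, $LR$, $RL$ with levels $a>b>c$ have $(\delta_1,\delta_2,\delta_3)$ equal to $(a,b,c)$, $(c,b,a)$, $(a,c,b)$, $(b,c,a)$, respectively.
\medskip

\textbf{Property II.} Call a set \emph{monotone} if it is a caterpillar with a constant word. This happens if and only if all its triples have the same shape. Any $j$ levels of a monotone set are the levels of a monotone subset with $j+1$ vertices.
\medskip

\textbf{Property III.} Given a shape, any assignment of levels to its nodes that decreases from ancestors to descendants is realized by a subset of $V$. (Give each leaf the digit $1$ exactly at the levels of those nodes whose right part contains it.)

\section{The lower bound for $r_4(6,n)$}
Let $\phi$ be a red/blue coloring of the pairs of $U$. Call three levels $a>b>c$ \emph{cyclic} if $\phi(a,b)=\phi(b,c)\ne\phi(a,c)$. The next lemma extends the classical count of transitive subtournaments in a random tournament \cite{EM}. Its point is that splitting a sequence into two classes costs nothing in the leading term.

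\begin{lemma}\label{phi}
Let $m\ge6$ and $D\le2^{(m-1)/2}/m$. There is a coloring $\phi$ with the following property. For all levels $a_1>\cdots>a_m$ and every partition of $[m]$ into two classes, there are $i<j<l$, with $i$ and $j$ in the same class, such that $a_i,a_j,a_l$ are cyclic.
\end{lemma}

\begin{proof}
Choose $\phi$ uniformly at random. Orient blue pairs downwards and red pairs upwards, so that cyclic triples become directed triangles. Fix the levels and the partition, and count the colorings of the $\binom m2$ pairs for which the conclusion fails.

For each $l$ and each class, the level $a_l$ and the earlier levels of that class must span a transitive tournament. Suppose the classes contain $x$ and $y$ earlier levels, where $x+y=l-1$. Given the colors of the earlier pairs, there are at most $(x+1)(y+1)\le(l+1)^2/4$ ways to color the pairs joining $a_l$ to earlier levels. So at most $((m+1)!)^24^{-m}$ colorings fail. Since $m!\le(m/2)^m$ for $m\ge6$, the expected number of failing choices of levels and partition is at most
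\[
\frac{D^m}{m!}\,2^m\,\frac{((m+1)!)^2}{4^m}\,2^{-\binom m2}
\le\frac{(m+1)^2}{4^m}\bigl(Dm2^{-(m-1)/2}\bigr)^m<1.\qedhere
\]
\end{proof}

Fix such a coloring. Define a $4$-graph $H$ on $V$ whose edges are
\begin{enumerate}
\item[\textbf{(i)}] the caterpillars $LL$ and $RR$ whose levels are cyclic;
\item[\textbf{(ii)}] the caterpillars $LR$ and $RL$ in which all three pairs of levels are blue;
\item[\textbf{(iii)}] the peaks in which $\phi(\delta_1,\delta_2)$ or $\phi(\delta_2,\delta_3)$ is red.
\end{enumerate}
Rule \textbf{(iii)}, and its use to limit the number of branching nodes, are due to \cite{DHLW}. Rule \textbf{(i)} is the one used for $r_4(5,n)$ in \cite{DHLW5,FLLN}. It accepts both cyclic colorings, whereas \cite{DHLW} accepts only one. To compensate, rule \textbf{(ii)} is stricter than its counterpart in \cite{DHLW}.

\subsection{$H$ is $K_6^{(4)}$-free}
We first show that a $5$-set $K$ with a part of size $1$ is not a clique. Suppose it is. Let $a=\lambda(K)$, and let $T$ be the part of size $4$.

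Assume that $T$ is a peak, with $\delta$-sequence $(x,b,y)$. By Property I, $K$ contains caterpillars $XR$ and $XL$ with levels $a,b,x$ and $a,b,y$, for the same letter $X$. One of them falls under \textbf{(ii)}, so $\phi(a,b)$ is blue and so is one of $\phi(b,x),\phi(b,y)$. The other falls under \textbf{(i)}, so the remaining one of these two colors equals $\phi(a,b)$. Hence $\phi(b,x)$ and $\phi(b,y)$ are both blue, and $T$ is not an edge.

Thus $K$ is a caterpillar. Let its levels be $a>b>c>d$, so that $a,b,c$ carry the three letters of its word. If the letters are equal, then \textbf{(i)} makes $\phi(a,b),\phi(a,c),\phi(a,d)$ pairwise distinct, which is impossible. Otherwise two of the triples $abd,acd,bcd$ fall under \textbf{(ii)}, and it follows that $\phi(a,d),\phi(b,d),\phi(c,d)$ are all blue. The third triple falls under \textbf{(i)}, which requires two of these colors to differ. This is again a contradiction.

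Consequently, in a clique on six vertices both parts have size $3$. Let $a$ be its top level, let $x>x'$ be the levels of the left part, and let $y>y'$ be those of the right part. The right part forms an edge with any vertex of the left part. Under either \textbf{(i)} or \textbf{(ii)}, this forces $\phi(a,y^*)$ to be blue for some $y^*\in\{y,y'\}$. Likewise $\phi(a,x^*)$ is blue for some $x^*\in\{x,x'\}$. The peak with $\delta$-sequence $(x^*,a,y^*)$ is then not an edge. Hence $H$ is $K_6^{(4)}$-free.

\subsection{$\alpha(H)\le2m-2$}
Let $Q$ be an independent set with $|Q|\ge2$. It has no chain $A_1\supsetneq\cdots\supsetneq A_m$ of $m$ nodes. Indeed, classify each $i<m$ according to whether $A_i$ is an $L$- or an $R$-ancestor of $A_{i+1}$, and put $m$ in either class. Lemma~\ref{phi} and Property I would give an edge of type \textbf{(i)}.

Next, $Q$ has at most one branching node. If there are two, then there are two nested ones $A\supsetneq B$, because the least common ancestor of disjoint nodes is branching. By symmetry assume $B\subseteq A^+$. The node triples $(A^-,A,B)$, $(A^-,A,B^-)$ and $(B^-,B,B^+)$ give peaks in $Q$. None is an edge, so all three pairs among $\lambda(A),\lambda(B),\lambda(B^-)$ are blue. The chain $A\supsetneq B\supsetneq B^-$ now gives an edge of type \textbf{(ii)}, a contradiction.

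The nodes of $Q$ are therefore covered by two chains, both containing the node $Q$. Hence $|Q|-1\le2(m-1)-1$, as required.

\begin{proof}[Proof of Theorem~\ref{main}]
Take $m=\lceil n/2\rceil$ and $D=\lfloor2^{(m-1)/2}/m\rfloor$. Then $H$ has $2^D$ vertices, is $K_6^{(4)}$-free, and satisfies $\alpha(H)\le2m-2<n$. For $n\ge30$,
\[
D\ge\frac{\sqrt2\cdot2^{n/4}}{n+1}-1\ge\frac{2^{n/4}}n.\qedhere
\]
\end{proof}

\section{The lower bound for $r_k(k+2,n)$}\label{sec-high}

\begin{lemma}\label{step}
For $n\ge5$ we have $r_5(7,2n-1)>2^{r_4(6,n)-1}$. For $n\ge k\ge6$ we have
\[
r_k(k+2,n+k+1)>2^{r_{k-1}(k+1,n)-1}.
\]
\end{lemma}

Let $k\ge5$ and $D=r_{k-1}(k+1,n)-1$. Fix a $K_{k+1}^{(k-1)}$-free $(k-1)$-graph $G$ on $U$ with $\alpha(G)<n$. We define a $k$-graph $H$ on $V$. As usual, a monotone $k$-set is an edge if and only if its levels form an edge of $G$. By Property II,
\begin{equation}\label{mono}
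\text{monotone cliques have size at most $k+1$, and monotone independent sets at most $n$.}
\end{equation}
It remains to choose the non-monotone edges.

\subsection{The case $k=5$}
Let the non-monotone edges be all sets of shape $LP$, $RP$, $[2,R]$ or $[L,2]$. This list is invariant under reflection.

Suppose that $K$ is a clique of size $7$, and assume by symmetry that $|K^+|\ge4$. If $|K^-|\ge2$, then every triple in $K^+$ has shape $R$, since $[2,L]$ is not an edge. But then $K$ contains the non-edge $LRR$. So $|K^-|=1$, and every $4$-subset of $K^+$ has shape $LL$ or $P$. Each of $RRR$, $LP$, $RP$, $[2,R]$, $[L,2]$ contains one of $RR$, $LR$, $RL$. Thus every $5$-subset of $K^+$ has shape $LLL$. It follows that $K$ is monotone, contrary to \eqref{mono}.

Now let $Q$ be independent. As it avoids $LP$ and $RP$, no node other than $Q$ itself is branching. If $Q$ is a caterpillar, then by \eqref{mono} each letter occurs at most $n-2$ times in its word, so $|Q|\le2n-2$. If $Q$ is branching, then $Q^+$ has no triple of shape $R$, so $Q^+$ together with one vertex of $Q^-$ is monotone. This gives $|Q^+|\le n-1$, and similarly $|Q^-|\le n-1$. The first assertion of Lemma~\ref{step} follows.

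\subsection{The case $k\ge6$}
Consider the following family of shapes on six vertices:
\[
\mathcal T=\{LLRR,\ RRLL,\ [2,P],\ [P,2],\ [2,RR],\ [L,L],\ [R,L],\ [R,R]\}.
\]
A non-monotone $k$-set is an edge if and only if the shape of its first six vertices lies in $\mathcal T$.

\begin{lemma}\label{local}
\begin{enumerate}
\item[(a)] If every $6$-subset of an $8$-set $K$ is monotone or has shape in $\mathcal T$, then $K$ is monotone.
\item[(b)] If no $6$-subset of $Q$ has shape in $\mathcal T$, then $Q$ has a monotone subset of size at least $|Q|-6$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $|K^-|=|K^+|=4$, then $K^-$ has shape $P$ and $K^+$ has shape $P$ or $RR$. Thus $K$ contains $[L,R]\notin\mathcal T$, which is impossible.

Suppose $|K^+|\ge5$. Adding a vertex of $K^-$ shows that every $5$-subset of $K^+$ has shape $LLL$ or $LRR$. In particular $K^+$ contains $LL$ or $LR$. Neither $[2,LL]$ nor $[2,LR]$ lies in $\mathcal T$, so $|K^-|=1$. Moreover $K^+$ contains no peak, and none of $RRR$, $LLR$, $RRL$. Hence all its $6$-subsets have shape $LLLL$, and $K$ is monotone.

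If $|K^-|\ge5$, the reflected argument applies, because neither $[RR,2]$ nor $[RL,2]$ lies in $\mathcal T$.

(b) We may assume $|Q|\ge2$. No node has two parts of size at least $4$. Indeed, avoiding $[L,R]$'s three companions $[L,L]$, $[R,L]$, $[R,R]$ would force every triple in the right part to have shape $R$, giving $[2,RR]$.

Starting from $Q$, repeatedly pass to a larger part until a pair remains. Each discarded part has size at most $3$. At most one discarded left part has size at least $2$, since two of them and the final pair would give $[2,P]$. Using $[P,2]$, the same holds for right parts. Keep the final pair and one vertex of each discarded part. This gives a caterpillar with at least $|Q|-4$ vertices.

Its word has no subsequence $LLRR$ or $RRLL$. If both letters occurred at least three times, comparing the positions of the second $L$ and the second $R$ would produce such a subsequence. So deleting at most two more vertices leaves a monotone set.
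\end{proof}

Suppose $K$ is a clique of size $k+2$, and let $K_0$ consist of its first eight vertices. Every $6$-subset of $K_0$ forms an edge with the last $k-6$ vertices of $K$. By Lemma~\ref{local}(a), $K_0$ is monotone. The first six vertices of any $k$-subset of $K$ lie in $K_0$, so every such subset is a monotone edge. Any two triples of $K$ lie in a common $k$-subset. Hence $K$ is monotone, contrary to \eqref{mono}.

If $Q$ is independent and $|Q|\ge k$, then its first $|Q|-k+6$ vertices contain no shape from $\mathcal T$. Lemma~\ref{local}(b) gives a monotone subset of size at least $|Q|-k$, and \eqref{mono} gives $|Q|\le n+k$. This proves Lemma~\ref{step}.

\begin{proof}[Proof of Theorem~\ref{higher}]
Set $n_k=n$, $n_{j-1}=n_j-j-1$ for $6\le j\le k$, and $n_4=\lceil n_5/2\rceil$. Then $n_4\ge(n-k^2)/2\ge\max\{30,k\}$. Theorem~\ref{main} gives
\[
r_4(6,n_4)-1\ge\twr_3\Bigl(\frac{n-k^2}8-\log n\Bigr).
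\]
By Lemma~\ref{step}, $r_j(j+2,n_j)-1\ge2^{r_{j-1}(j+1,n_{j-1})-1}$ for $5\le j\le k$. This yields the first inequality. The second holds because $n\ge4k^2\ge100$.
\end{proof}

\section{The limit of random label constructions}\label{sec-limit}
Let $d=\log D$. A \emph{random label construction} is specified by a finite set $\Lambda$, a probability distribution $\pi$ on $\Lambda$ giving each element probability at least $2^{-d^{1/3}}$, and a rule. All three may depend on $D$. Each pair of levels receives an independent label $\phi(a,b)$ with distribution $\pi$. The rule decides whether a $4$-subset of $V$ is an edge of $H$, using only the relative order of $\delta_1,\delta_2,\delta_3$ and the labels of the pairs among them. We write \emph{whp} for ``with probability $1-o(1)$ as $D\to\infty$''.

List the nodes of a shape in \emph{preorder}: first the top node, then recursively the nodes of the left part, then those of the right part. In this section levels will always decrease along this list. In particular, all peaks that we consider satisfy $\delta_2>\delta_1>\delta_3$.

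\begin{lemma}\label{realize}
Take a shape with at most $d^2$ nodes, and prescribe labels for some pairs of nodes, so that each node is in at most $d^{2/3}/2$ prescribed pairs with earlier nodes. Then whp some subset of $V$ has this shape and these labels, with levels decreasing in preorder.
\end{lemma}

\begin{proof}
Assign to the nodes disjoint intervals of $\lfloor D/d^2\rfloor$ levels, in decreasing order, and choose one level from each in turn. Given the earlier choices, the candidates in the next interval are suitable independently, each with probability at least $2^{-d/2}=D^{-1/2}$. The probability that the process fails is at most $d^2\exp(-D^{1/2}/(2d^2))=o(1)$. Now apply Property III.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limit}]
Call $(p,q,z)\in\Lambda^3$ an \emph{$XY$-pattern} if the rule accepts caterpillars $XY$ with levels $a>b>c$ and
\[
(\phi(a,b),\phi(a,c),\phi(b,c))=(p,q,z).
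\]
Let $Z$ be the set of pairs $(r,\ell)$ such that the rule rejects every peak with $\delta_1>\delta_3$, $\phi(\delta_1,\delta_2)=r$ and $\phi(\delta_2,\delta_3)=\ell$. If $(r,\ell)\notin Z$, then such a peak becomes an edge for a suitable choice of $\phi(\delta_1,\delta_3)$.

If some labelled shape on six vertices is a clique, both assertions follow from Lemma~\ref{realize}. Assume that none is. Then no constant triple is an $LL$- or $RR$-pattern. We may also assume that $LL$- and $RR$-patterns both exist, since otherwise $H$ has a monotone independent set of size $D+1$.
\medskip

\emph{Step 1. We may assume that, for every $(r,\ell)\in Z$, the triple $(\ell,\ell,r)$ is an $LR$-pattern and $(r,r,\ell)$ is an $RL$-pattern.}

Suppose that $(\ell,\ell,r)$ is not an $LR$-pattern, and let $t=\lfloor d^{2/3}/4\rfloor$. Consider the shape $W_1\cup\cdots\cup W_t$ in which each $W_i$ is a caterpillar $R\cdots R$ with $t$ vertices, and $W_i$ is the left part of $W_i\cup\cdots\cup W_t$ for $i<t$. Give a pair of nested nodes the label $\ell$ or $r$ according as the larger is an $L$- or an $R$-ancestor of the smaller.

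The caterpillars on four vertices in this shape are $LL$, $LR$ and $RR$, with labels $(\ell,\ell,\ell)$, $(\ell,\ell,r)$ and $(r,r,r)$, respectively. All of them are rejected, and so are all peaks. Each node has fewer than $2t$ ancestors. By Lemma~\ref{realize}, whp $\alpha(H)\ge t^2\ge d^{4/3}/20$, which gives both assertions. If $(r,r,\ell)$ is not an $RL$-pattern, use the reflected shape.
\medskip

Let $\Lambda_L$ be the set of labels $\ell$ for which some $(\ell,\ell,z)$ is an $LL$- or $LR$-pattern. Define $\Lambda_R$ in the same way using $RL$- and $RR$-patterns. Step 1 gives $Z\subseteq\Lambda_R\times\Lambda_L$.
\medskip

\emph{Step 2. We have $Z=\Lambda_R\times\Lambda_L\ne\emptyset$, every $LL$-pattern has an entry in $\Lambda_L$, and every $RR$-pattern has an entry in $\Lambda_R$.}

Let $(p',q',z')$ be an $RX$-pattern and $(p,q,z)$ an $LY$-pattern. In the shape $[X,Y]$, use the first pattern on the top node and the two left nodes, and the second on the top node and the two right nodes. Every $4$-subset other than a peak is then an edge. If $\{p',q'\}\times\{p,q\}$ avoided $Z$, we could label the four pairs consisting of a left and a right node so that all peaks are edges too. Hence this product meets $Z$, and all the claims follow.
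\medskip

\emph{Step 3. We may assume that there is no $LL$-pattern in $\Lambda_L^3$.}

Suppose that $(p,q,z)\in\Lambda_L^3$ is an $LL$-pattern and that there is an $RR$-pattern in $\Lambda_R^3$. In the caterpillar $LLRR$, put the $RR$-pattern on the last three nodes. Join the first node to these three by $q$, join the second node to them by $z$, and join the first two nodes by $p$. By Steps 1 and 2 this is a clique, a contradiction. So one of the two kinds of pattern is absent. The remainder of the proof uses peaks only through $Z$, so it applies equally with left and right exchanged.
\medskip

Since an $LL$-pattern exists, there is a label $\ell_0\notin\Lambda_L$. Fix $\ell\in\Lambda_L$ and $r\in\Lambda_R$, and put
\[
\Sigma=\{z\in\Lambda:(r,r,z)\text{ is an $RL$-pattern}\}.
\]
By Steps 1 and 2, $\Lambda_L\subseteq\Sigma$.

In the shape $[LL,2]$, join the top node to the three left nodes by $r$ and to the right node by $\ell_0$. Label the pairs of left nodes by arbitrary elements of $\Sigma$. The $4$-subsets with three vertices on the left are edges. As $(r,\ell_0)\notin Z$, the remaining labels can be chosen so that all peaks are edges. This gives $14$ edges on six vertices, and Lemma~\ref{realize} proves (b).

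The fifteenth $4$-subset, the left part, must be a non-edge. So there is no $LL$-pattern in $\Sigma^3$. By Step 2 there is none in $(\Lambda\setminus\Sigma)^3$ either. Let $\sigma=\pi(\Sigma)$, and note that $0<\sigma<1$.

To prove (a), take $a=D-1$ as the top level and divide the other levels into an upper and a lower half. Let $U_1$ consist of the upper levels joined to $a$ by $r$, and $U_2$ of the lower levels joined to $a$ by $\ell$. Whp both have size $D^{1-o(1)}$. Choose a largest set $C_1\subseteq U_1$ all of whose pairs have labels outside $\Sigma$, and a largest set $C_2\subseteq U_2$ all of whose pairs have labels in $\Sigma$. By Property III there is a set $Q$ with $\lambda(Q)=a$ whose left and right parts are caterpillars $L\cdots L$ with level sets $C_1$ and $C_2$.

The set $Q$ is independent. Its subsets of shape $LL$ have all three labels in $\Sigma$ or all three outside $\Sigma$. Its subsets of shape $RL$ have labels $(r,r,z)$ with $z\notin\Sigma$. Its other $4$-subsets are peaks, which are rejected because $(r,\ell)\in Z$.

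For fixed $0<p<1$, the clique number of the random graph $G(M,p)$ is whp $(2+o(1))\log M/\log(1/p)$ \cite{BE}. By monotonicity this is uniform for $0.1\le p\le0.9$. If $\sigma\notin[0.1,0.9]$, then whp one of $C_1,C_2$ already has more than $4d$ elements. Otherwise, whp
\[
|Q|\ge(2-o(1))d\left(\frac1{\log(1/\sigma)}+\frac1{\log(1/(1-\sigma))}\right)\ge(4-o(1))d.
\]
The last step is the AM--GM inequality together with $\log(1/\sigma)\log(1/(1-\sigma))\le1$, where the product is maximized at $\sigma=1/2$.
\end{proof}

\begin{remark}\label{old}
In \cite{DHLW}, peaks follow rule \textbf{(iii)}, and a monotone $4$-set with levels $a>b>c$ is an edge only if $ab$ and $bc$ are blue and $ac$ is red. Suppose pairs are red with a fixed probability $\rho$. Take a set whose left part is $R\cdots R$, whose right part is $L\cdots L$, and whose top level is joined in blue to all its other levels. It is independent if the levels of each part form either a blue clique or a union of two red cliques lying in disjoint intervals. Hence that $4$-graph whp has independence number at least
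\[
(1-o(1))\max\left\{\frac4{\log(1/(1-\rho))},\frac8{\log(1/\rho)}\right\}d>5.7d,
\]
the maximum being smallest when $\rho=(1-\rho)^2$. The constant it yields is therefore below $0.18$, and it is at most $1/8$ for the uniform coloring.
\end{remark}

\section*{Declaration on the use of AI}
This manuscript, including its proofs, was produced by an AI system.

\end{document}
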